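\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\Kinf}{K_{\infty}}
\newcommand{\Cinf}{\mathbb{C}_{\infty}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\uub}{\underline{u}}
\newcommand{\nub}{\underline{n}}
\newcommand{\pit}{\widetilde{\pi}}

\title{On a short proof of Mishiba's algebraic independence theorem for multizeta values in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mishiba proved that the Carlitz period and the multizeta values attached to all consecutive parts of a suitable index are algebraically independent.
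We deduce this theorem, in its general form for Anderson--Thakur series, directly from the linear independence criterion of Anderson, Brownawell and Papanikolas.
The point is that a minimal relation among the series is, up to a constant, an additive character of the unitriangular group.
The proof uses no Tannakian duality, no motivic Galois groups and no induction on the depth.
The depth one theorems of Papanikolas and of Chang and Yu are not assumed; they follow from the same argument.
\end{abstract}

\section{Introduction}
\subsection{Classical case}
The real multiple zeta values are the sums
$$\sum_{m_{1} > \cdots > m_{d} \geq 1} m_{1}^{-n_{1}} \cdots m_{d}^{-n_{d}} \qquad (n_{1} \geq 2, \ n_{2}, \dots, n_{d} \geq 1).$$
Statements about their algebraic independence remain conjectural even for $d = 1$.
For larger $d$, a basic question, raised by Andr\'e (\cite[p.~231]{Andr}), is whether any of them lies outside the $\Q$-algebra generated by those with $d = 1$.
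The theorem discussed in this paper answers the corresponding question over function fields in a strong form, provided that the constant field has more than two elements.

\subsection{Positive characteristic multizeta values}
Let $q$ be a power of a prime $p$.
Put $K := \Fq(\theta)$ and $\Kinf := \Fq(\!(\theta^{-1})\!)$.
We write $\Cinf$ for the completion of an algebraic closure of $\Kinf$, $|\cdot|$ for its absolute value, and $\Kb \subset \Cinf$ for the field of elements algebraic over $K$.
After a choice of $(-\theta)^{1/(q-1)}$, the Carlitz period is
$$\pit := (-\theta)^{\frac{q}{q-1}} \prod_{m \geq 1} \bigl(1-\theta^{1-q^{m}}\bigr)^{-1}, \qquad \text{so that} \quad |\pit| = |\theta|^{\frac{q}{q-1}}.$$
An \textit{index} of depth $d \geq 1$ is a tuple $\nub = (n_{1}, \dots, n_{d})$ of positive integers.
Thakur's multizeta value (\cite{Thak}) at $\nub$ is
$$\zeta(\nub) := \sum_{\substack{a_{1}, \dots, a_{d} \in \Fq[\theta] \text{ monic} \\ \deg a_{1} > \cdots > \deg a_{d}}} a_{1}^{-n_{1}} \cdots a_{d}^{-n_{d}} \in \Kinf.$$
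All algebraic relations in depth one were determined by Chang and Yu (\cite{ChYu}).
In higher depth, Chang (\cite{Chan}) proved that there are no $\Kb$-linear relations between different weights $n_{1} + \cdots + n_{d}$, and Mishiba obtained the following result:

\begin{theo}[{\cite[Theorem 1.1]{Mish}}]\label{main_zeta}
Let $n_{1}, \dots, n_{d}$ be positive integers, none divisible by $q-1$, such that $n_{i}/n_{j} \notin p^{\Z}$ whenever $i \neq j$.
Then the $1 + \frac{d(d+1)}{2}$ numbers
$$\pit, \qquad \zeta(n_{j}, n_{j+1}, \dots, n_{i}) \quad (1 \leq j \leq i \leq d)$$
are algebraically independent over $\Kb$.
\end{theo}

Mishiba's proof has three layers.
Papanikolas' Tannakian theory (\cite{Papa}), which is built on the criterion of Anderson, Brownawell and Papanikolas (the ABP criterion, \cite{ABP}), expresses the transcendence degree as the dimension of a motivic Galois group.
The depth one case is then obtained from the computations of such groups in \cite{Papa} and \cite{ChYu}.
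Finally, an induction through a chain of auxiliary pre-$t$-motives adds the remaining values one at a time.
The later extensions by Matsuzuki (\cite{Mat1}, \cite{Mat2}) also proceed by computing motivic Galois groups.

Proofs without Galois groups are known in depth one; see Denis (\cite{Deni}), Pellarin (\cite{Pell}) and Estienne (\cite{Esti}).
Recently Lai (\cite{Lai}) showed that the algebra of all multizeta values is a polynomial ring on certain linear combinations of them.
His argument starts from the complete determination of their $K$-linear relations.

Our proof of Theorem \ref{main_zeta} keeps the ABP criterion and replaces the three layers above it by one lemma on polynomials and a comparison of coefficients.

\subsection{Carlitz multiple polylogarithms}
Put $\ell_{m}(t) := (t-\theta^{q}) \cdots (t-\theta^{q^{m}})$, with $\ell_{0} := 1$.
The Carlitz multiple polylogarithm, introduced by Chang (\cite{Chan}), is the series
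$$\Li_{\nub}(z_{1}, \dots, z_{d}) := \sum_{m_{1} > \cdots > m_{d} \geq 0} \ \prod_{j=1}^{d} \frac{z_{j}^{q^{m_{j}}}}{\ell_{m_{j}}(\theta)^{n_{j}}} \qquad (|z_{j}| < |\pit|^{n_{j}}).$$
Our argument also gives Mishiba's theorem on its values:

\begin{theo}[{\cite[Theorem 1.5]{Mish}}]\label{main_li}
Let $n_{1}, \dots, n_{d}$ be as in Theorem \ref{main_zeta}, and let $\alpha_{1}, \dots, \alpha_{d} \in K^{\times}$ satisfy $|\alpha_{j}| < |\pit|^{n_{j}}$.
Then the $1 + \frac{d(d+1)}{2}$ numbers
$$\pit, \qquad \Li_{n_{j}, \dots, n_{i}}(\alpha_{j}, \dots, \alpha_{i}) \quad (1 \leq j \leq i \leq d)$$
are algebraically independent over $\Kb$.
\end{theo}

\subsection{Outline of this paper}
Section \ref{notat} introduces the power series which interpolate our numbers.
In Section \ref{sec_ABP} we state the ABP criterion and use it to pass from numbers to series.
Section \ref{proof} proves Theorem \ref{main}, which contains Mishiba's general theorem \cite[Theorem 4.3]{Mish} as well as Theorems \ref{main_zeta} and \ref{main_li}.
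Beyond standard facts, we quote only the ABP criterion and the interpolation formula (\ref{AT}) of Anderson and Thakur; both also underlie \cite{Mish}.
The sources of the ideas are listed in Remark \ref{credit}.
In \ref{app}, which is not needed for the rest, we recover the general depth one theorems.

\section{Notations}\label{notat}
Let $\T \subset \Cinf[\![t]\!]$ be the ring of series whose coefficients tend to $0$, normed by $\| \sum a_{i} t^{i} \| := \max |a_{i}|$, and let $\LL$ be its field of fractions.
For $f = \sum a_{i} t^{i} \in \Cinf(\!(t)\!)$ and $m \in \Z$, put $f^{(m)} := \sum a_{i}^{q^{m}} t^{i}$.
The map $\sigma \colon f \mapsto f^{(-1)}$ is an automorphism of $\T$ and of $\LL$, and we apply it to matrices entry by entry.
Its fixed field in $\LL$ is well known to be
$$k := \Fq(t).$$
Indeed, for $h \in \LL$, Weierstrass preparation gives a unique monic $a \in \Cinf[t]$ of least degree with $ah \in \T$.
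If $\sigma$ fixes $h$, then it fixes $a$ and $ah$, so both lie in $\T \cap \Fq[\![t]\!] = \Fq[t]$.

The entire function
$$\Omega := (-\theta)^{-\frac{q}{q-1}} \prod_{m \geq 1} \bigl(1 - t/\theta^{q^{m}}\bigr)$$
satisfies $\sigma(\Omega) = (t-\theta)\Omega$ and $\Omega(\theta) = 1/\pit$.
It is transcendental over $\Kb(t)$, since the constant term of any equation for $\Omega$ over $\Kb[t]$ vanishes at the infinitely many zeros of $\Omega$.
We shall work with the $\sigma$-stable fields
$$k \ \subset \ F := \Kb(t) \ \subset \ E := F(\Omega) \ \subset \ \LL.$$

From now on, fix an index $\nub = (n_{1}, \dots, n_{d})$ and $\uub = (u_{1}, \dots, u_{d}) \in \Kb[t]^{d}$ with $\|u_{j}\| < |\pit|^{n_{j}}$ for all $j$.
The associated Anderson--Thakur series is
$$L_{\uub, \nub} := \sum_{m_{1} > \cdots > m_{d} \geq 0} \ \prod_{j=1}^{d} \frac{u_{j}^{(m_{j})}}{\ell_{m_{j}}^{n_{j}}}.$$
On the disc $|t| \leq |\theta|$ we have $|\ell_{m}(t)| = |\pit|^{q^{m}-1}$, so the sum converges uniformly there.
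If the $u_{j}$ are constants, then $L_{\uub, \nub}(\theta) = \Li_{\nub}(\uub)$.
By the work of Anderson and Thakur (\cite{AT90}, \cite{AT09}), there are polynomials $H_{n-1} \in \Fq[\theta][t]$ $(n \geq 1)$ with $\|H_{n-1}\| < |\pit|^{n}$ such that, for every index $\nub$,
\begin{equation}\label{AT}
L_{(H_{n_{1}-1}, \dots, H_{n_{d}-1}), \nub}(\theta) = \Gamma_{n_{1}} \cdots \Gamma_{n_{d}} \, \zeta(\nub),
\end{equation}
where the $\Gamma_{n} \in K^{\times}$ are Carlitz factorials.

Let $I_{d} := \{ (i, j) \in \Z^{2} \mid 1 \leq j < i \leq d+1 \}$.
For $(i, j) \in I_{d}$ we put
$$L_{ij} := L_{(u_{j}, \dots, u_{i-1}), (n_{j}, \dots, n_{i-1})}, \qquad x_{ij} := \Omega^{n_{j} + \cdots + n_{i-1}} L_{ij} \in \T,$$
and we let $x_{jj} := 1$.
In depth one we abbreviate
$$x_{j} := x_{j+1, j}, \qquad \lambda_{j} := L_{u_{j}, n_{j}}(\theta) = \pit^{n_{j}} x_{j}(\theta).$$
For a ring $R$, let $U(R)$ be the group of lower triangular matrices of size $d+1$ over $R$ with all diagonal entries $1$.
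The matrix units are written $e_{ij}$.

\section{Review of the ABP criterion}\label{sec_ABP}
\begin{theo}[{\cite[Theorem 3.1.1, Proposition 3.1.3]{ABP}}]\label{ABP}
Let $\Phi \in \Mat_{r}(\Kb[t])$ have determinant $c(t-\theta)^{s}$ with $c \in \Kb^{\times}$ and $s \geq 0$, and let $\psi \in \T^{r}$ be a column vector with $\sigma(\psi) = \Phi \psi$.
Then the entries of $\psi$ are entire.
Moreover, every row vector $\rho \in \Kb^{r}$ with $\rho \, \psi(\theta) = 0$ is the value at $t = \theta$ of a row vector $\widetilde{\rho} \in \Kb[t]^{r}$ with $\widetilde{\rho} \, \psi = 0$.
\end{theo}

To apply this, put $f_{j} := u_{j} \Omega^{n_{j}}$.
Since $\Omega^{(m)} = \Omega / \ell_{m}$ for $m \geq 0$, we have
$$x_{ij} = \sum_{m_{j} > \cdots > m_{i-1} \geq 0} f_{j}^{(m_{j})} \cdots f_{i-1}^{(m_{i-1})}.$$
Applying $\sigma$ adds the terms with $m_{i-1} = -1$ to this sum, and so
\begin{equation}\label{diff}
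\sigma(x_{ij}) = x_{ij} + \sigma(f_{i-1}) \, x_{i-1, j}, \qquad \text{where} \quad \sigma(f_{i-1}) \in \Kb[t] \, \Omega^{n_{i-1}}.
\end{equation}

\begin{coro}\label{lift}
$(1)$ The $x_{ij}$ are entire, and $x_{j}(\theta^{q^{N}}) = x_{j}(\theta)^{q^{N}}$ for all $N \geq 0$.

$(2)$ If $\pit$ and the $L_{ij}(\theta)$, $(i, j) \in I_{d}$, are algebraically dependent over $\Kb$, then the $x_{ij}$, $(i, j) \in I_{d}$, are algebraically dependent over $E$.
\end{coro}

\begin{proof}
Give $\Omega$ the weight $1$ and $x_{ij}$ the weight $n_{j} + \cdots + n_{i-1}$.
For a large integer $W$, let $\psi$ be the column with one entry for each formal monomial of weight $\leq W$ in $\Omega$ and the $x_{ij}$, $(i, j) \in I_{d}$.
Consider a monomial in which $\Omega$ has exponent $m$.
By (\ref{diff}), $\sigma$ sends it to $(t-\theta)^{m}$ times itself plus a $\Kb[t]$-linear combination of monomials with the same weight and a larger exponent of $\Omega$.
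Ordering the monomials by this exponent, we get $\sigma(\psi) = \Phi \psi$ with $\Phi$ triangular and $\det \Phi$ a power of $t-\theta$.
Thus Theorem \ref{ABP} applies.

(1) The $x_{ij}$ are entries of $\psi$, hence entire.
By (\ref{diff}) we have $x_{j} = x_{j}^{(1)} + f_{j}$.
For $N \geq 1$ the function $f_{j}$ vanishes at $\theta^{q^{N}}$, so $x_{j}(\theta^{q^{N}}) = x_{j}(\theta^{q^{N-1}})^{q}$.

(2) The numbers $\Omega(\theta), x_{ij}(\theta)$ generate the same field over $\Kb$ as $\pit, L_{ij}(\theta)$, so they too are algebraically dependent.
For large $W$ this is a non-trivial linear relation among the entries of $\psi(\theta)$.
It lifts to a non-trivial polynomial relation among $\Omega$ and the $x_{ij}$ over $F$.
As $\Omega$ is transcendental over $F$, the claim follows.
\end{proof}

\section{Algebraic independence}\label{proof}
For an integer $w \geq 1$, put
$$J_{w} := \{ 1 \leq j \leq d \mid w / n_{j} \in \{ 1, p, p^{2}, \dots \} \}.$$

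\begin{theo}\label{main}
Suppose that for every $w \geq 1$ the numbers $\pit^{w}$ and $\lambda_{j}^{w/n_{j}}$ $(j \in J_{w})$ are linearly independent over $K$.
Then the $1 + \frac{d(d+1)}{2}$ numbers $\pit$ and $L_{ij}(\theta)$, $(i, j) \in I_{d}$, are algebraically independent over $\Kb$.
\end{theo}

The hypothesis certainly holds when $\pit, \lambda_{1}, \dots, \lambda_{d}$ are algebraically independent over $\Kb$.
That case is exactly \cite[Theorem 4.3]{Mish}.
The theorems of the introduction follow almost as quickly.

\begin{proof}[Proof of Theorems \ref{main_zeta} and \ref{main_li}]
Take $u_{j} = H_{n_{j}-1}$, respectively $u_{j} = \alpha_{j}$.
Up to factors in $K^{\times}$, the $L_{ij}(\theta)$ are then the values in question.
Each $\lambda_{j}$ lies in $\Kinf^{\times}$, because in the series $\zeta(n_{j})$ and $\Li_{n_{j}}(\alpha_{j})$ the first term ($1$, respectively $\alpha_{j}$) is larger in absolute value than all the others.

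Since $n_{i}/n_{j} \notin p^{\Z}$ for $i \neq j$, each $J_{w}$ has at most one element.
If $J_{w} = \{ j \}$, then $qw$ is $n_{j}$ times a power of $p$, so it is not divisible by $q-1$.
Hence $|\pit^{w}| \notin |\theta|^{\Z}$ and $\pit^{w} \notin \Kinf$.
Thus $\pit^{w}$ and $\lambda_{j}^{w/n_{j}}$ are linearly independent over $K$, and Theorem \ref{main} applies.
\end{proof}

The heart of the proof of Theorem \ref{main} is the next lemma.
Recall that a polynomial satisfying $Q(S+T) = Q(S) + Q(T)$ is called \textit{additive}, and that these are the polynomials of the form $\sum_{e \geq 0} c_{e} T^{p^{e}}$.

\begin{lemm}\label{key}
Let $x \in U(\LL)$ satisfy $\sigma(x) = Ax$ with $A \in U(E)$.
If its entries $x_{ij}$, $(i, j) \in I_{d}$, are algebraically dependent over $E$, then there are additive polynomials $Q_{1}, \dots, Q_{d} \in k[T]$, not all zero, such that
$\sum_{j} Q_{j}(x_{j+1, j}) \in E$.
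\end{lemm}

\begin{proof}
Let $X$ be the lower unitriangular matrix with variable entries $X_{ij}$, $(i, j) \in I_{d}$.
By a \textit{relation} we mean a polynomial in $E[X]$ which vanishes at $x$.
Order the monomials lexicographically, in such a way that variables with larger $i-j$ are larger.
For $B \in U(E)$, the $(i, j)$-th entries of $BX$ and of $XB$ have leading term $X_{ij}$.
Hence the substitutions $X \mapsto BX$ and $X \mapsto XB$ preserve the leading term of every non-zero polynomial.

Let $P$ be a non-zero relation with the smallest possible leading monomial and with leading coefficient $1$.
It is not constant.
Let $P^{\sigma}$ be obtained by applying $\sigma$ to its coefficients.
Since $P^{\sigma}(Ax) = \sigma(P(x)) = 0$, the polynomial $P^{\sigma}(AX)$ is a relation with the same leading term as $P$.
By minimality, $P^{\sigma}(AX) = P(X)$.

For $g \in U(k)$, put $\chi(g) := P(xg)$.
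Then $\sigma(\chi(g)) = P^{\sigma}(Axg) = \chi(g)$, so $\chi(g) \in k \subset E$.
Therefore $P(Xg) - \chi(g)$ is another relation with the same leading term as $P$, and minimality gives
\begin{equation}\label{char}
P(Xg) = P(X) + \chi(g) \qquad (g \in U(k)).
\end{equation}
Applying (\ref{char}) twice shows that $\chi \colon U(k) \to (k, +)$ is a homomorphism, and setting $X = 1$ shows that $\chi(g) = P(g) - P(1)$.

Every $g \in U(k)$ is the product of the matrices $1 + g_{ij} e_{ij}$, $(i, j) \in I_{d}$, arranged so that $j$ is non-decreasing from left to right.
If $i - j \geq 2$, then $1 + c e_{ij}$ is the commutator of $1 + c e_{i, j+1}$ and $1 + e_{j+1, j}$, so $\chi$ kills it.
With $Q_{j}(T) := P(1 + T e_{j+1, j}) - P(1)$, we conclude that
$$P(X) = P(1) + \sum_{j=1}^{d} Q_{j}(X_{j+1, j})$$
holds on $U(k)$, and hence identically, since $k$ is infinite.
Each $Q_{j}$ induces an additive map $k \to k$, so it has coefficients in $k$ (by interpolation) and is an additive polynomial.
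The $Q_{j}$ are not all zero because $P$ is not constant.
Now put $X = x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that the numbers are algebraically dependent.
By (\ref{diff}), the matrix $x = (x_{ij}) \in U(\LL)$ satisfies $\sigma(x) = Ax$ with $A = 1 + \sum_{j} \sigma(f_{j}) e_{j+1, j} \in U(E)$.
Corollary \ref{lift} (2) and Lemma \ref{key} therefore give an element $y = \sum_{j} Q_{j}(x_{j})$ of $E$.
Collect the terms of this sum by weight:
$$y = \sum_{m \geq 1} y_{m}, \qquad y_{m} = \sum_{j \in J_{m}} c_{jm} \, x_{j}^{m/n_{j}} \quad (c_{jm} \in k).$$
Fix $w$ such that the coefficients $c_{j} := c_{jw}$ $(j \in J_{w})$ are not all zero.
Since the exponents $m/n_{j}$ are powers of $p$, equation (\ref{diff}) gives
\begin{equation}\label{homog}
(\sigma - 1) y_{m} = \sum_{j \in J_{m}} c_{jm} \, \sigma(f_{j})^{m/n_{j}} \in F \, \Omega^{m}.
\end{equation}

The rational function field $E = F(\Omega)$ embeds in the field $F(\!(\Omega)\!)$ of formal Laurent series, and $\sigma$ extends to the latter term by term, by $\sigma(a \Omega^{m}) = \sigma(a) (t-\theta)^{m} \Omega^{m}$.
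Let $b \Omega^{w}$, with $b \in F$, be the term of degree $w$ in the expansion of $y$.
The term of degree $w$ in $(\sigma - 1) y$ is then $(\sigma - 1)(b \Omega^{w})$, and by (\ref{homog}) it is also $(\sigma - 1) y_{w}$.
So the element $y_{w} - b \Omega^{w}$ of $\LL$ is fixed by $\sigma$, that is,
\begin{equation}\label{final}
\sum_{j \in J_{w}} c_{j} \, x_{j}^{w/n_{j}} = c_{0} + b \, \Omega^{w} \qquad \text{for some } c_{0} \in k.
\end{equation}

Evaluate (\ref{final}) at a point $\theta^{q^{N}}$, $N \geq 1$, which is not a pole of $b$.
There $\Omega$ vanishes, every $c \in k$ takes the value $c(\theta)^{q^{N}}$, and $x_{j}$ takes the value $(\lambda_{j} / \pit^{n_{j}})^{q^{N}}$ by Corollary \ref{lift} (1).
Extracting the $q^{N}$-th root and multiplying by $\pit^{w}$, we obtain
$$\sum_{j \in J_{w}} c_{j}(\theta) \, \lambda_{j}^{w/n_{j}} = c_{0}(\theta) \, \pit^{w}.$$
As $c \mapsto c(\theta)$ is an isomorphism $k \to K$, this is a non-trivial $K$-linear relation, contrary to the hypothesis.
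\end{proof}

\begin{rema}\label{credit}
$(1)$ Comparing a minimal relation with its transforms is a classical device.
Lemma \ref{key} is a unitriangular, characteristic $p$ relative of the Kolchin--Ostrowski theorem (\cite{Kolc}); for characteristic zero, see \cite[\S 3]{HaSi} on sums and \cite{DDMS} on iterated integrals.
It reflects the familiar fact that no proper subgroup of a nilpotent group maps onto the abelianization.
The commutator in its proof is the one which drives Mishiba's induction step.
Lai (\cite{Lai}) also argues with a minimal relation, using derivations which are infinitesimal analogues of our translations $X \mapsto Xg$.

$(2)$ Applying the ABP criterion directly to monomials, and evaluating at the points $\theta^{q^{N}}$, are techniques taken from Chang (\cite{Chan}); see also \cite[\S 3.1.2]{ABP}.
The expansion in powers of $\Omega$ does the work of the $\mathbb{G}_{m}$-action in \cite{ChYu} and in the appendix of \cite{Mish}.
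\end{rema}

\appendix
\def\thesection{Appendix \Alph{section}}
\section{}\label{app}
We show that \textit{in Theorem \ref{main} it is enough to assume the hypothesis for $w \in \{ n_{1}, \dots, n_{d} \}$.}

\begin{proof}
Take the least $w$ for which there is an identity (\ref{final}) with $b \in F$ and with the $c_{j} \in k$ $(j \in J_{w})$ not all zero.
It suffices to show that $w$ is one of the $n_{j}$.
If it is not, then $p$ divides $w$ and $J_{w/p} = J_{w}$.
Since $\Fq$ and $\Kb$ are perfect, we can write $c_{j} = \sum_{s=0}^{p-1} t^{s} \gamma_{js}^{p}$ for $j \in J_{w} \cup \{ 0 \}$ and $b = \sum_{s=0}^{p-1} t^{s} \beta_{s}^{p}$, with $\gamma_{js} \in k$ and $\beta_{s} \in F$.
Then (\ref{final}) becomes
$$\sum_{s=0}^{p-1} t^{s} \Bigl( \sum_{j \in J_{w/p}} \gamma_{js} \, x_{j}^{w/(p n_{j})} - \gamma_{0s} - \beta_{s} \Omega^{w/p} \Bigr)^{p} = 0.$$
The elements $1, t, \dots, t^{p-1}$ are linearly independent over $\Cinf(\!(t^{p})\!)$, so every bracket vanishes.
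For a suitable $s$ this contradicts the minimality of $w$.
\end{proof}

Suppose in particular that any two entries of $\nub$ are either equal or have ratio outside $p^{\Z}$.
The hypothesis then only asks that, for each entry $n$ of $\nub$, the numbers $\pit^{n}$ and $\lambda_{j}$ (with $n_{j} = n$) be linearly independent over $K$.
The depth one part of the conclusion recovers the criteria of Papanikolas (\cite{Papa}) and of Chang and Yu (\cite{ChYu}), in the form of \cite[Theorems 4.1 and 4.2]{Mish}.

\begin{thebibliography}{99}
\bibitem{ABP} G.~W.~Anderson, W.~D.~Brownawell and M.~A.~Papanikolas,
\textit{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic},
Ann.\ of Math.\ (2) \textbf{160} (2004), 237--313.

\bibitem{AT90} G.~W.~Anderson and D.~S.~Thakur,
\textit{Tensor powers of the Carlitz module and zeta values},
Ann.\ of Math.\ (2) \textbf{132} (1990), 159--191.

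\bibitem{AT09} G.~W.~Anderson and D.~S.~Thakur,
\textit{Multizeta values for $\Fq[t]$, their period interpretation, and relations between them},
Int.\ Math.\ Res.\ Not.\ (2009), 2038--2055.

\bibitem{Andr} Y.~Andr\'e,
\textit{Une introduction aux motifs},
Panoramas et Synth\`eses \textbf{17}, Soc.\ Math.\ France, 2004.

\bibitem{Chan} C.-Y.~Chang,
\textit{Linear independence of monomials of multizeta values in positive characteristic},
Compos.\ Math.\ \textbf{150} (2014), 1789--1808.

\bibitem{ChYu} C.-Y.~Chang and J.~Yu,
\textit{Determination of algebraic relations among special zeta values in positive characteristic},
Adv.\ Math.\ \textbf{216} (2007), 321--345.

\bibitem{DDMS} M.~Deneufch\^atel, G.~H.~E.~Duchamp, V.~Hoang Ngoc Minh and A.~I.~Solomon,
\textit{Independence of hyperlogarithms over function fields via algebraic combinatorics},
arXiv:1101.4497.

\bibitem{Deni} L.~Denis,
\textit{Ind\'ependance alg\'ebrique de logarithmes en caract\'eristique $p$},
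Bull.\ Austral.\ Math.\ Soc.\ \textbf{74} (2006), 461--470.

\bibitem{Esti} G.~Estienne,
\textit{Mahler's method and Carlitz logarithm},
arXiv:2603.18832.

\bibitem{HaSi} C.~Hardouin and M.~F.~Singer,
\textit{Differential Galois theory of linear difference equations},
Math.\ Ann.\ \textbf{342} (2008), 333--377.

\bibitem{Kolc} E.~R.~Kolchin,
\textit{Algebraic groups and algebraic dependence},
Amer.\ J.\ Math.\ \textbf{90} (1968), 1151--1164.

\bibitem{Lai} L.~Lai,
\textit{A polynomial basis for the multizeta algebra in positive characteristic},
arXiv:2609.24773.

\bibitem{Mat1} D.~Matsuzuki,
\textit{On algebraic independence of Taylor coefficients of certain Anderson--Thakur series},
arXiv:2404.16427.

\bibitem{Mat2} D.~Matsuzuki,
\textit{Multiple zeta values with varying constant fields},
arXiv:2407.00403.

\bibitem{Mish} Y.~Mishiba,
\textit{On algebraic independence of certain multizeta values in characteristic $p$},
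J.\ Number Theory \textbf{173} (2017), 512--528. Theorem numbers refer to arXiv:1401.3628.

\bibitem{Papa} M.~A.~Papanikolas,
\textit{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms},
Invent.\ Math.\ \textbf{171} (2008), 123--174.

\bibitem{Pell} F.~Pellarin,
\textit{An introduction to Mahler's method for transcendence and algebraic independence},
arXiv:1005.1216.

\bibitem{Thak} D.~S.~Thakur,
\textit{Function field arithmetic},
World Scientific, 2004.
\end{thebibliography}

\end{document}
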